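\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A Counting Approach to Reflexivity and the MacWilliams Extension Property for Combinatorial Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}---Let $\HH$ be a product of $n$ abelian groups of order $q$, partitioned according to the combinatorial weight whose covering consists of all $k$-subsets of the coordinates. When $\HH=\F_q^{n}$, Xu, Kan and Han showed for several families of parameters that this partition fails the MacWilliams extension property (MEP), and thereby disproved a conjecture of Pinheiro, Machado and Firer. Their proof rests on the values and roots of Krawtchouk polynomials. We give a short proof by the pigeonhole principle: two codewords of combinatorial weight $1$ translate different numbers of points out of the Hamming ball of radius $k$. The proof applies whenever $q\geqslant3$, $2\leqslant k\leqslant n-1$, or $q=2$, $3\leqslant k\leqslant n-2$, which includes all of their families. The same count shows that the partition is non-reflexive. Over finite fields, both properties hold for all the other parameters.

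\section{Introduction}

A weight on a finite vector space divides the space into classes of codewords of equal weight. Such a partition has the \textit{MacWilliams extension property} (MEP) if every injective class-preserving linear map on a linear code is the restriction of a class-preserving automorphism of the space. The model case is the Hamming weight, for which the property is a theorem of MacWilliams \cite{Mac}. A related property is \textit{reflexivity}, defined by Gluesing-Luerssen in \cite{GL}, which asks that the partition be recovered by dualizing it twice. Reflexive partitions correspond to translation association schemes (see Zinoviev and Ericson \cite{ZE}).

\textit{Combinatorial metric}, due to Gabidulin \cite{Gab}, measures a codeword by the number of members of a fixed covering that are needed to cover its support. In \cite{PMF}, Pinheiro, Machado and Firer conjectured that the covering by all $k$-subsets has the MEP. In \cite[Theorem 5.3]{XKH}, Xu, Kan and Han refuted this for several families of parameters. They describe the dual partition by Krawtchouk polynomials, and bound its size from below using explicit values, estimates for roots, and the asymptotic position of the smallest root. This yields non-reflexivity \cite[Proposition 4.3 and Theorem 4.2]{XKH}, which in turn rules out the MEP by way of orbit partitions.

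In this paper, we prove a stronger form of \cite[Theorem 5.3]{XKH} directly. An isometry fixes the unit ball of the metric, so it preserves the number of points that a given codeword translates out of that ball. We exhibit two codewords of weight $1$ for which these numbers differ. The entire proof consists of Proposition 3.1 and the paragraph following Theorem 4.1. It uses no characters, no polynomials and no cited result, and the numbers in question are never evaluated. One application of character orthogonality then recovers the non-reflexivity results as well. The results of \cite{XKH} on weighted poset metric and on MacWilliams identities are a separate matter, and are not treated here.

The ingredients have precedents. Intersections of two Hamming balls are classical, as is the fact that they do not grow when the centres move apart (see \cite[Section 2.4]{CHLL} and \cite{Lev}); Proposition 3.1 is a strict instance of this fact. Codewords of Hamming weights $1$ and $2$ were compared in \cite[Section 3]{PMF} in order to exclude MacWilliams identities. Intersection numbers were used to test reflexivity for poset metric in \cite[Appendix A]{XKH2}, following Oh and Machado, Pinheiro and Firer. Two older classifications also overlap with our conclusions. Miller and Perkel \cite{MP} determined the automorphism groups of all powers of the $n$-cube, from which the binary case of Theorem 4.1 can be deduced. Muzichuk \cite{Muz1} determined the subschemes of the Hamming schemes with $q\geqslant4$ (see \cite{Muz2} for $q=2$), from which the corresponding cases of Theorem 3.1 can be read off. Our contribution is the observation that one short comparison, valid for every alphabet, makes these classifications and the analysis of Krawtchouk polynomials unnecessary for the present question.

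Section 2 fixes the notation and recalls the conjecture. In Section 3, we carry out the comparison and deduce non-reflexivity. In Section 4, we prove the main theorem, and then show that its range of parameters cannot be enlarged.

\section{Preliminaries}

For integers $a,b$, we write $[a,b]$ for the set of integers $i$ with $a\leqslant i\leqslant b$. Abelian groups are written additively. Given a partition $\Gamma$, the relation $\alpha\sim_{\Gamma}\gamma$ means that one member of $\Gamma$ contains both $\alpha$ and $\gamma$.

\subsection{Partitions of finite abelian groups}

Let $H$ be a finite abelian group with character group $\widehat{H}$. For $\chi\in\widehat{H}$ and $A\subseteq H$, put $\chi(A)=\sum_{\beta\in A}\chi(\beta)$. We take the following definition from \cite[Definition 2.1]{GL}; it agrees with the formulation by pairings in \cite[Section 2.1]{XKH}.

\begin{definition}
Let $\Gamma$ be a partition of $H$. In the \textit{dual partition} $\widehat{\Gamma}$ of $\widehat{H}$, two characters $\chi,\psi$ are equivalent if $\chi(A)=\psi(A)$ for all $A\in\Gamma$. We call $\Gamma$ \textit{reflexive} if for all $\alpha,\gamma\in H$,
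\begin{equation}\label{eq:refl}
\alpha\sim_{\Gamma}\gamma\Longleftrightarrow\sum_{\chi\in L}\chi(\alpha)=\sum_{\chi\in L}\chi(\gamma)\ \text{ for all }L\in\widehat{\Gamma}.
\end{equation}
\end{definition}

\begin{notation}
For $B\subseteq H$ and $\alpha\in H$, let $\partial_{B}(\alpha)=\{\beta\in B\mid\alpha+\beta\notin B\}$.
\end{notation}

The next lemma is a special case of the correspondence with association schemes in \cite{ZE}. It is needed only for the statements on reflexivity.

\begin{lemma}\label{lem:refl}
Let $\Gamma$ be a reflexive partition of $H$, and let $B$ be a union of members of $\Gamma$. If $\alpha\sim_{\Gamma}\gamma$, then $|\partial_{B}(\alpha)|=|\partial_{B}(\gamma)|$.
\end{lemma}

\begin{proof}
By orthogonality of characters,
$$|B|-|\partial_{B}(\alpha)|=|\{(\beta,\theta)\in B\times B\mid\alpha+\beta-\theta=0\}|=\frac{1}{|H|}\sum_{\chi\in\widehat{H}}|\chi(B)|^{2}\chi(\alpha).$$
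The factor $|\chi(B)|^{2}$ is constant on each $L\in\widehat{\Gamma}$. Hence by \eqref{eq:refl}, the last sum is unchanged when $\alpha$ is replaced by $\gamma$.
\end{proof}

\subsection{Combinatorial metric}

Let $\Omega=[1,n]$, let $H_1,\dots,H_n$ be abelian groups of the same order $q\geqslant2$, and let $\HH=\prod_{i\in\Omega}H_i$. A codeword $\beta\in\HH$ has support $\supp(\beta)=\{i\mid\beta_i\neq0\}$ and Hamming weight $\wt(\beta)=|\supp(\beta)|$. For $k\in[1,n]$, let $\PP(k,\Omega)$ be the family of all $k$-subsets of $\Omega$. The $\PP(k,\Omega)$-\textit{weight} of $\beta$ is the least number of these subsets that cover $\supp(\beta)$, namely $\lceil\wt(\beta)/k\rceil$.

\begin{notation}
As in \cite{XKH}, $\CO(\HH,\PP(k,\Omega))$ is the partition of $\HH$ into the level sets of $\beta\mapsto\lceil\wt(\beta)/k\rceil$.
\end{notation}

\begin{definition}
Let $\F$ be a finite field and $\Gamma$ a partition of $\F^{n}$. Write $\inv(\Gamma)$ for the group of linear automorphisms $\varphi$ of $\F^{n}$ with $\varphi(\beta)\sim_{\Gamma}\beta$ for all $\beta$. Then $\Gamma$ \textit{satisfies the MEP} if, for every subspace $C$, every injective linear map $g:C\longrightarrow\F^{n}$ with $g(\beta)\sim_{\Gamma}\beta$ for all $\beta\in C$ extends to an element of $\inv(\Gamma)$.
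\end{definition}

We state the conjecture of \cite{PMF} in the form considered in \cite[Conjecture 2.1]{XKH}.

\begin{conjecture}\label{conj}
The partition $\CO(\F_2^{n},\PP(k,\Omega))$ satisfies the MEP for all $k\in[1,n]$.
\end{conjecture}

\section{Partitions induced by combinatorial metric}

In this section and the next, we fix $k\in[1,n]$ and put
$$\Gamma=\CO(\HH,\PP(k,\Omega)),\qquad B=\{\beta\in\HH\mid\wt(\beta)\leqslant k\},\qquad\partial=\partial_{B}.$$
The ball $B$ is the union of two members of $\Gamma$, namely $\{0\}$ and $B\setminus\{0\}$. For each $i\in\Omega$, we fix a codeword $e_i$ with support $\{i\}$. The parameters of interest are those for which
\begin{equation}\label{eq:range}
q\geqslant3\text{ and }2\leqslant k\leqslant n-1,\qquad\text{or}\qquad q=2\text{ and }3\leqslant k\leqslant n-2.
\end{equation}

\subsection{Translates of the Hamming ball}

Both of our negative results come from the following proposition.

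\begin{proposition}\label{prop:key}
Assume \eqref{eq:range}. Let $\alpha=e_1+e_2$ if $q\geqslant3$, and let $\alpha=e_1+e_2+e_3$ if $q=2$. Then $e_1\sim_{\Gamma}\alpha$ and $|\partial(e_1)|<|\partial(\alpha)|$.
\end{proposition}

\begin{proof}
Both $e_1$ and $\alpha$ lie in $B\setminus\{0\}$, so $e_1\sim_{\Gamma}\alpha$. Let $K=\{\beta\in\HH\mid\beta_1=0\}$ and $K_r=\{\beta\in K\mid\wt(\beta)\leqslant r\}$. Adding $e_1$ raises the Hamming weight by one on $K$, and does not raise it elsewhere. Hence $\partial(e_1)=K_k\setminus K_{k-1}$.

For $\beta\in K$, the first entry of $\alpha+\beta$ is nonzero, so $\alpha+\beta\in B$ if and only if $(\alpha-e_1)+\beta\in K_{k-1}$. Since translation is injective, this happens for at most $|K_{k-1}|$ elements $\beta$ of $K_k$. Therefore
$$|\partial(\alpha)\cap K|\geqslant|K_k|-|K_{k-1}|=|\partial(e_1)|.$$

It remains to find one element of $\partial(\alpha)$ outside $K$. If $q\geqslant3$, choose $v\neq-e_1$ with support $\{1\}$ and take $\beta=v+e_3+\dots+e_{k+1}$; then $\alpha+\beta$ has support $[1,k+1]$. If $q=2$, take $\beta=e_1+e_4+\dots+e_{k+2}$; then $\alpha+\beta$ has support $[2,k+2]$. In both cases $\beta_1\neq0$, $\wt(\beta)=k$ and $\wt(\alpha+\beta)=k+1$, as required.
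\end{proof}

\begin{example}
For $\HH=\F_2^{5}$ and $k=3$, the two sets are
\begin{align*}
\partial(10000)&=\{01110,\ 01101,\ 01011,\ 00111\},\\
\partial(11100)&=\{00001,\ 00010,\ 00011,\ 00111,\ 01011,\ 10011\}.
\end{align*}
\end{example}

\subsection{Non-reflexive partitions}

\begin{theorem}\label{thm:nonrefl}
If \eqref{eq:range} holds, then $\CO(\HH,\PP(k,\Omega))$ is non-reflexive.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{lem:refl} would give $|\partial(e_1)|=|\partial(\alpha)|$, contrary to Proposition \ref{prop:key}.
\end{proof}

\begin{remark}
Theorem \ref{thm:nonrefl} contains \cite[Theorem 4.2]{XKH}. In part (1) of that theorem, the unspecified threshold for $n$ can be taken to be $k+2$. Parts (2) and (4) are the cases $q\geqslant3$, $k=2$ and $q=2$, $k=3$ of \eqref{eq:range}. In part (3), where $k=3$, each hypothesis forces $n\geqslant4$, and $n=4$ is allowed only when $q\geqslant3$. The parameters shown to be non-reflexive in \cite[Proposition 4.3]{XKH} also satisfy \eqref{eq:range}.
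\end{remark}

\section{Reflexivity and the MEP}

From now on, $\F$ is a field with $q$ elements, $\HH=\F^{n}$, and $e_1,\dots,e_n$ is the standard basis.

\subsection{Counter-examples to Conjecture \ref{conj}}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $q\geqslant3$ and $2\leqslant k\leqslant n-1$, or that $q=2$ and $3\leqslant k\leqslant n-2$. Then $\CO(\F^{n},\PP(k,\Omega))$ does not satisfy the MEP. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
Let $\alpha$ be as in Proposition \ref{prop:key}, and define $g:\F e_1\longrightarrow\HH$ by $g(ce_1)=c\alpha$. For $c\neq0$, both $ce_1$ and $c\alpha$ lie in $B\setminus\{0\}$, so $g$ is injective and preserves the members of $\Gamma$. Suppose that $\varphi\in\inv(\Gamma)$ extends $g$. Then $\varphi[B]=B$, and $\varphi(e_1+\beta)=\alpha+\varphi(\beta)$ for all $\beta\in\HH$. Thus $\varphi$ maps $\partial(e_1)$ bijectively onto $\partial(\alpha)$, which contradicts Proposition \ref{prop:key}.
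\end{proof}

\begin{remark}
The counter-examples of \cite[Theorem 5.3]{XKH} are the following.

{\bf(1)} For $q=2$: either $k=3$ and $n\geqslant5$; or $k\geqslant4$ and $n$ is sufficiently large; or $k\geqslant4$ and $n\in[k+2,2k]$; or $k\geqslant5$ is odd and $n\in[k+2,5k]$.

{\bf(2)} For $q\geqslant3$: either $k=2$ and $n\geqslant3$; or $k\geqslant3$, $n\geqslant k+1$, and $n$ is sufficiently large, equal to $k+2$, or congruent to $1$ modulo $k$.

Theorem \ref{thm:main} covers all of them, and replaces ``sufficiently large'' by $n\geqslant k+2$ in (1) and by $n\geqslant k+1$ in (2).
\end{remark}

\subsection{The remaining parameters}

This subsection shows that Theorem \ref{thm:main} is sharp, and is not needed for its proof. We use two published results. The first is the extension theorem \cite{Mac}: a linear map from a subspace of $\F^{m}$ to $\F^{m}$ that preserves Hamming weight extends to a monomial transformation of $\F^{m}$. The second is \cite[Theorem 2.6]{GL}: the orbits of a group of automorphisms of a finite abelian group form a reflexive partition.

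\begin{theorem}\label{thm:class}
For $\Gamma=\CO(\F^{n},\PP(k,\Omega))$, the following are equivalent:

{\bf(1)} $\Gamma$ satisfies the MEP;

{\bf(2)} $\Gamma$ is reflexive;

{\bf(3)} $k\in\{1,n\}$, or $q=2$ and $k\in\{2,n-1\}$.
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$\,\,We argue as in \cite[Theorem 5.2]{XKH}. For nonzero $\beta\sim_{\Gamma}\gamma$, the map $c\beta\mapsto c\gamma$ preserves the members of $\Gamma$, and so extends to an element of $\inv(\Gamma)$. Hence the members of $\Gamma$ are the orbits of $\inv(\Gamma)$, and $\Gamma$ is reflexive.

$(2)\Longrightarrow(3)$\,\,Statement (3) is the negation of \eqref{eq:range}, so Theorem \ref{thm:nonrefl} applies.

$(3)\Longrightarrow(1)$\,\,Let $g:C\longrightarrow\HH$ be an injective linear map preserving the members of $\Gamma$. If $k=1$, the extension theorem applies. If $k=n$, every automorphism of $\HH$ lies in $\inv(\Gamma)$, and $g$ extends to one.

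Let $q=2$ and $k=n-1$, and let $u$ be the all-one vector. The members of $\Gamma$ are $\{0\}$, $\{u\}$ and the complement of their union, so $\inv(\Gamma)$ is the stabilizer of $u$. If $u\in C$, then $g(u)=u$. If $u\notin C$, then $u\notin g[C]$, and setting $g(u)=u$ extends $g$ injectively to $C+\F u$. In either case, any further extension to an automorphism of $\HH$ lies in $\inv(\Gamma)$.

Let $q=2$ and $k=2$. Appending a parity-check bit identifies $\HH$ with the even-weight subspace $E$ of $\F^{n+1}$, and turns $\beta$ into a word of Hamming weight $2\lceil\wt(\beta)/2\rceil$. Thus $\Gamma$ becomes the partition of $E$ by Hamming weight. By the extension theorem, $g$ is induced by a permutation of the $n+1$ coordinates. This permutation maps $E$ onto itself, and its restriction to $E$ is the required extension.
\end{proof}

\begin{remark}
Reflexivity for $q=2$ and $k\in\{2,n-1\}$ was proved in \cite[Proposition 4.2]{XKH}. For fixed $k\geqslant3$, it is shown in \cite[Remark 5.2]{XKH} that only finitely many lengths $n\geqslant k+1$ give a binary partition with the MEP. By Theorem \ref{thm:class}, there is exactly one such length, namely $n=k+1$.
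\end{remark}

\end{document}
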